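# The Vacuum of Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the space-time-property scheme, gravity and the gauge forces descend from a single super-Ricci scalar. The coefficients that curve property space have so far been free, and a small cosmological constant has required tuning them. I require instead that the vacuum be a stationary point of the same action. This forces the cosmological constant to vanish whenever Newton's constant is finite, and it excludes the conformally flat metrics used previously. I then construct exact vacua in closed form for every compact gauge group, with positive gravitational and gauge kinetic terms. Within the family constructed, the field equations fix every curvature coefficient up to signs and one overall length. The standard model group fits into twelve properties, or fourteen if leptonic chiralities are distinguished, and all ratios of its couplings become calculable.

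## 1. The story so far

Anticommuting scalars were used as Kaluza–Klein coordinates by Delbourgo and Zhang [1]; see also [2]. In the modern version these coordinates $\zeta$ label "properties". The supermetric holds gravity, the gauge fields and two polynomials $C(\zeta)$, $C'(\zeta)$. Berezin integration of its Ricci scalar leaves the Einstein–Yang–Mills Lagrangian with a cosmological term. Delbourgo and Stack found the coefficients for any number $N$ of properties [3].

In [4] Delbourgo treated QCD with QED, and separately the leptonic electroweak theory, where he obtained a weak angle of $30^\circ$. He left two problems: to treat the full gauge group, and to find a principle that determines the curvature coefficients. The sequel [5], the most advanced result I know, deals with the first. It has seven free coefficients, or five once parity is imposed, and it gives

$$4\sin^2\theta_w=1-2\alpha/3\alpha_s. \tag{1}$$

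The ratio $\alpha/\alpha_s$ remains free, the cosmological constant is made small by tuning, and the second problem is again recorded as open. (There is also a later monograph [6], which I have not been able to consult.)

Here I address the second problem by imposing the super-Einstein equations of the action already in use. The requirement is standard in Kaluza–Klein theory, and Einstein equations in superspace go back to Nath and Arnowitt [7]. What is new is that it can be met with flat spacetime, a purely anticommuting internal space, a finite Newton constant and healthy non-abelian gauge kinetic terms. Ricci-flat supermetrics of other kinds are known, including odd extensions of curved manifolds [8] and homogeneous superspaces [9]. I know of none with these features.

Sections 2 and 3 set up the geometry. Section 4 states the principle and tests the earlier metrics. Section 5 solves the field equations, and Section 6 extracts the couplings.

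## 2. Mathematical description

Write the $N$ complex properties as $2N$ real odd coordinates $y$. Their flat metric is

$$\delta(p,q)=\sum_i\,(p^{2i-1}q^{2i}-p^{2i}q^{2i-1}).$$

The invariant $Z=\delta(y,y)$ is $\bar\zeta\zeta$ up to a conventional phase.

I evaluate tensors only on even vectors, whose property components are odd. A supermetric is then a symmetric form, and the local identities of Riemannian geometry hold unchanged, with traces read as supertraces [10]. In particular $N$ properties have dimension $-2N$. The volume element is the square root of the Berezinian, and $\int\Delta f\,d{\rm vol}=0$ on property space. Spacetime has signature $(-+++)$. I write $df^2$ for $df\otimes df$, and "degree" always means degree in the odd coordinates.

Three standard formulae are needed [11].

**Conformal change.** If $h=e^{2\sigma}\hat h$ in dimension $n$, then

$$\begin{aligned}{\rm Ric}_h&={\rm Ric}_{\hat h}-(n-2)({\rm Hess}\,\sigma-d\sigma^2)-\big(\Delta\sigma+(n-2)|d\sigma|^2\big)\hat h,\\ {\rm Hess}_hf&={\rm Hess}f-d\sigma\otimes df-df\otimes d\sigma+\langle d\sigma,df\rangle\hat h,\end{aligned}\tag{2}$$

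where the operators on the right belong to $\hat h$.

**Warped products.** Consider $h+\sum_je^{2B_j}\gamma_j$. The base metric $h$ has dimension $n\ne2$, the $B_j$ are functions on the base, and $\gamma_j$ has dimension $n_j$ and Ricci tensor $\kappa_j\gamma_j$. Put $\psi=\sum n_jB_j$. This metric is Ricci-flat exactly when

$$\Delta_hB_j+\langle d\psi,dB_j\rangle_h=\kappa_je^{-2B_j},\qquad {\rm Ric}_h=\sum n_j({\rm Hess}_hB_j+dB_j^2).$$

Set $\sigma=\psi/(2-n)$ and $h=e^{2\sigma}\hat h$. By (2) these conditions become

$$\Delta B_j=\kappa_je^{2\sigma-2B_j},\tag{3}$$

$${\rm Ric}_{\hat h}=\sum n_j\,dB_j^2-(2-n)\,d\sigma^2+(\Delta\sigma)\,\hat h,\tag{4}$$

with $\Delta$ the Laplacian of $\hat h$.

**Twisted fibres.** Consider $g+h(Dy,Dy)$ with $Dy=dy+V^IK_I$. The $K_I$ are Killing vectors of $h$, and $V$ is a gauge potential on the base with field strength $F=F^IK_I$. The fibres are totally geodesic. For horizontal indices $m,n$ and vertical vectors $U,U'$, the Ricci tensor has components [11, 12]

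$$\begin{aligned}mn:&\quad R_{mn}-\tfrac12h(F_{mk},F_n{}^k),\\ mU:&\quad \pm\tfrac12h(D^kF_{km},U),\\ UU':&\quad {\rm Ric}_h(U,U')+\tfrac14h(F_{kl},U)\,h(F^{kl},U').\end{aligned}\tag{5}$$

The sign in the second line is conventional and will not matter.

## 3. Force fields

Let a compact group act on the properties through Hermitian generators $\tau_I$, with associated vector fields $K_I$. Take

$$ds^2=C(y)\,g_{mn}dx^mdx^n+h(Dy,Dy),\qquad C(0)=1, \tag{6}$$

where $C$ is any invariant even function and $h$ is any invariant property metric. The metrics of [3–5] have $h\propto C'\delta$, but gauge invariance does not require this form.

Apply (5) to $C^{-1}ds^2$ and restore $C$ with (2). The fibres are totally geodesic and $K_IC=0$, so the Hessian of $\ln C$ is just its Hessian along the fibre. The conformal terms therefore involve neither $V$ nor the curvature of $g$, and

$$\begin{aligned}{\cal R}_{mn}&=R_{mn}-\frac{\Delta_hC^2}{4C}\,g_{mn}-\frac1{2C}\,h(F_{mk},F_n{}^k),\\ {\cal R}_{mU}&=\pm\frac1{2C}\,h(D^kF_{km},U),\\ {\cal R}_{UU'}&={\cal R}^0_{UU'}+\frac1{4C^2}\,h(F_{kl},U)\,h(F^{kl},U').\end{aligned}\tag{7}$$

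A superscript $0$ denotes the value for flat $g$ and $V=0$. The full volume element is $\sqrt{-g}\,C^2d{\rm vol}_h$. Tracing (7) and integrating over property gives, with no approximation,

$$\int\!\sqrt{-G}\,{\cal R}=\sqrt{-g}\,\Big({\cal A}R-\tfrac14{\cal B}_{IJ}F^I_{mn}F^{Jmn}+{\cal C}\Big),\tag{8}$$

$${\cal A}=\int C\,d{\rm vol}_h,\qquad {\cal B}_{IJ}=\int h(K_I,K_J)\,d{\rm vol}_h,\qquad {\cal C}=\int C^2{\cal R}^0\,d{\rm vol}_h.\tag{9}$$

For $h\propto C'\delta$ the first two integrands carry the weights $CC'^{-N}$ and $C'^{1-N}$ found in [3]. The expression for ${\cal B}$ is the graded form of Weinberg's rule for Kaluza–Klein couplings [13]. A finite Newton constant requires ${\cal A}\neq0$.

## 4. A principle for property curvature

Call (6) with $V=0$ a *vacuum* if it makes $\int\sqrt{-G}\,{\cal R}$ stationary under all variations of the supermetric. Take $N\ge2$, so that the total dimension $4-2N$ is not 2. The condition is then

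$${\cal R}_{MN}=0. \tag{10}$$

Nothing has been added to the action.

> **Result 1.** In any vacuum with ${\cal A}\ne0$, spacetime is Ricci-flat and ${\cal C}=0$.

By (7), $R_{mn}=\mu g_{mn}$ with $\Delta_hC^2=4\mu C$, and $\mu$ cannot depend on $y$. Integrating over property gives $\mu{\cal A}=0$, so $\mu=0$. Then ${\cal R}^0={\cal R}-R/C=0$, which gives ${\cal C}=0$.

This integration argument is familiar from ordinary compactification [14]. For a compact Riemannian fibre it goes on to make $C$ constant and $h$ Ricci-flat, and Bochner's theorem [15] then forbids non-abelian isometries. Those further steps need positivity, which Berezin integration lacks. Even so, the earlier metrics fail.

> **Result 2.** Let $N\geq2$ and $h=C'\delta$. Suppose that $C=C'$, or that no nonzero direction in property space is annihilated by all the gauge generators. Then every vacuum has ${\cal A}=0$.

This covers the $U(N)$-invariant metrics of [3, 4], and all the strong and electroweak metrics worked out in [3–5].

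To prove it, suppose ${\cal A}\ne0$, so that $g$ is Ricci-flat. Put $C=e^{2B}$, and apply (3) and (4) with property space as the base and spacetime as the only fibre. Then $n=-2N$ and $\sigma=2B/(N+1)$. After a constant rescaling, $\hat h=\Omega^{-2}\delta$ with $\Omega(0)=1$. The equations read $\Delta B=0$ and

$$(n-2)\frac{\partial\partial\Omega}{\Omega}+S\,\delta=\frac{4(N-1)}{N+1}\,dB^2,\qquad S=\frac{\Delta_0\Omega}{\Omega}-(n-1)\frac{|\partial\Omega|^2}{\Omega^2},\tag{11}$$

where $\Delta_0$ is the flat Laplacian. Suppose $\Omega\ne1$, and let $\Omega_p$ be its lowest nonconstant part, of degree $p$ with $2\le p\le2N$.

If $C=C'$, then $\Omega=\exp[-(N-1)B/(N+1)]$, so $B$ also starts at degree $p$. In degree $p-2$, equation (11) says $(n-2)\partial\partial\Omega_p+(\Delta_0\Omega_p)\delta=0$. Its trace gives $\Delta_0\Omega_p=0$. Hence $\partial\partial\Omega_p=0$ and $\Omega_p=0$.

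In the second case, contract (11) with a generator $K=Ly$, where $L$ is antisymmetric with respect to $\delta$. Invariance gives $dB(K)=0$ and $\partial\partial\Omega(K,\cdot)=\delta(L\nabla\Omega,\cdot)$. Thus every $L$ annihilates $(n-2)\nabla\Omega+\Omega Sy$, and this vector must vanish. Its lowest part is

$$(n-2)\nabla\Omega_p+(\Delta_0\Omega_p)\,y=0.$$

The divergence of this equation is $(2n+p-4)\Delta_0\Omega_p=0$. Since $2n+p-4<0$, again $\Omega_p=0$.

So $\Omega=1$ in both cases, and therefore $dB^2=0$ and $\Delta_0B=0$. Every power of $e^B$ is then harmonic, including the integrand $e^{2B+n\sigma}$ of ${\cal A}$. A harmonic function has no top term, because $\Delta_0Z^N=-4NZ^{N-1}\ne0$. Hence ${\cal A}=0$, a contradiction.

## 5. Ricci-flat relativity

We therefore give up conformal flatness. I shall place the charged properties on superspheres and let their radii vary over a base made of two sterile properties.

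### 5.1 The sterile base

Let $\xi=(\xi^1,\xi^2)$ be two complex properties. Give the labels 1 and 2 to objects built from $\xi$ and from $\bar\xi$ respectively, so that those labelled 2 are the conjugates of those labelled 1. Define

$$\delta_1(p,q)=p^1q^2-p^2q^1,\qquad t_1=\delta_1(\xi,\xi),\qquad \omega_1=\delta_1(J\xi,d\xi),$$

where $J\xi=(-\xi^2,\xi^1)$. On the base, $\delta=\delta_1+\delta_2$ is a real flat metric of dimension $-4$.

Direct multiplication gives $\delta_1(\xi,p)\,\delta_1(\xi,q)=-\frac12t_1\delta_1(p,q)$. Consequently

$$dt_i^2=-2t_i\delta_i,\qquad \omega_i^2=-\tfrac12t_i\delta_i,\qquad t_i^2=t_i\,dt_i=t_i\omega_i=0.$$

We shall use the real functions

$$u=t_1+t_2,\qquad v=i(t_1-t_2),\qquad T=t_1t_2,$$

which satisfy $u^2=v^2=2T$ and $uv=0$. We also need three linearly independent real tensors,

$$P=t_1\delta_1+t_2\delta_2,\qquad \tilde P=t_2\delta_1+t_1\delta_2,\qquad H=dt_1\otimes dt_2+dt_2\otimes dt_1.$$

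They obey

$$du^2=H-2P,\qquad dv^2=H+2P,\qquad u\,\delta=P+\tilde P,\qquad \partial\partial T=2\tilde P+H. \tag{12}$$

For real constants $a$ and $c$, take the base metric

$$\hat h=\delta+a\,(\omega_1\otimes\omega_2+\omega_2\otimes\omega_1)+c\,T\delta. \tag{13}$$

I claim that

$$d{\rm vol}_{\hat h}=(1+\nu T)\,d{\rm vol}_\delta,\qquad \nu=-2c-a^2/2, \tag{14}$$

$$\Delta u=-8(1-\nu T),\qquad \Delta v=0,\qquad \Delta T=-4u, \tag{15}$$

$${\rm Ric}_{\hat h}=(a^2+2c)P+(a^2+8c)\tilde P+\big(\tfrac34a^2+3c\big)H+(\text{degree }4). \tag{16}$$

These identities are algebraic, so we may treat $\xi$ and $\bar\xi$ as independent. Twist block 2 over block 1 by setting $D\bar\xi=d\bar\xi+a\,\omega_1J\bar\xi$. Then

$$\hat h=\big[\delta_1+\delta_2(D\bar\xi,D\bar\xi)\big]+q,\qquad q=\tfrac12a^2T\delta_1+cT\delta.$$

The bracketed metric has flat base and fibre, and the same volume element as $\delta$. Its field strength $f=a\,d\omega_1$ is constant, with $f_{\alpha\gamma}f_\beta{}^\gamma=4a^2(\delta_1)_{\alpha\beta}$ and $f_{\alpha\beta}f^{\alpha\beta}=-8a^2$. By (5) its Ricci tensor is

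$$-2a^2t_2\delta_1-2a^2\omega_2^2=a^2t_2(\delta_2-2\delta_1).$$

Since $q$ has degree 4, it affects the Ricci tensor below degree 4 only through the flat linearization

$$\tfrac12\big(\partial^\gamma\partial_\alpha q_{\gamma\beta}+\partial^\gamma\partial_\beta q_{\gamma\alpha}-\Delta_0q_{\alpha\beta}-\partial_\alpha\partial_\beta\,{\rm tr}\,q\big).$$

Using (12), $\Delta_0T=-4u$ and ${\rm tr}\,\delta_i=-2$, this operator sends

$$T\delta_1\mapsto(2t_1+6t_2)\delta_1+2t_1\delta_2+\tfrac32H,\qquad T\delta\mapsto2P+8\tilde P+3H.$$

Adding the pieces proves (16). As a check, the sum is symmetric in the two blocks although the calculation was not. The volume factor is $1+\frac12{\rm tr}\,q$, which is (14).

On functions of $t_1$ and $t_2$, the bracketed metric has the flat Laplacian, with $\Delta_0t_i=-4$. The tensor $q$ alters only the top term of $\Delta f$, and that term is fixed by $\int\Delta f\,d{\rm vol}_{\hat h}=0$. This proves (15).

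### 5.2 The vacuum

A supersphere carrying $M_j\ge1$ properties has the metric

$$\gamma_j=\frac{\delta}{(1+Z_j/4r_j^2)^2},\qquad n_j=-2M_j,\qquad \kappa_j=-\frac{2M_j+1}{r_j^2}, \tag{17}$$

as follows from (2). It is invariant under $U(M_j)$. The real number $r_j^2\neq0$ may have either sign.

Take one or more such spheres, labelled by $j\geq1$. Let $j=0$ label a Ricci-flat spacetime, so that $n_0=4$ and $\kappa_0=0$. Consider the family

$$ds^2=e^{2B_0}g+e^{2\sigma}\hat h+\sum_{j\ge1}e^{2B_j}\gamma_j,\tag{18}$$

$$B_j=b_ju+\beta_jv+e_jT,\qquad \sigma=\tfrac16\sum_{j\ge0}n_jB_j,$$

with all coefficients real and initially arbitrary.

> **Result 3.** The metric (18) is a vacuum if and only if there are signs $\epsilon_j=\pm1$ and a constant $b>0$ with the following properties. The spheres of each sign carry the same total number $M$ of properties, and for $j\geq1$
>
> $$\begin{gathered}r_j^2=\frac{\epsilon_j(2M_j+1)}{8b},\qquad B_j=\epsilon_jb\,u+\beta v-4b^2T,\qquad B_0=\tfrac12(2M+3)\beta v,\\ \beta^2=\frac{6b^2}{2M+1},\qquad a^2=16(2M+3)b^2,\qquad c=-\tfrac23(8M+9)b^2.\end{gathered}\tag{19}$$
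>
> The total number of properties is $N=2M+2$.

We solve (3) and (4) with $n=-4$, degree by degree. Write $\sigma=\sigma_uu+\sigma_vv+\sigma_TT$. By (15),

$$\Delta B_j=-8b_j(1-\nu T)-4e_ju.$$

For $j=0$, equation (3) therefore says $b_0=e_0=0$. In degree 0, equation (4) says $\sigma_u=0$, that is, $\sum n_jb_j=0$.

For $j\ge1$, degrees 0 and 2 of (3) give

$$\kappa_j=-8b_j\neq0,\qquad \beta_j=\sigma_v\equiv\beta,\qquad e_j=-4b_j^2.$$

Degree 4 then gives

$$-\nu=4b_j^2+2\sigma_T-2e_j=12b_j^2+2\sigma_T. \tag{20}$$

Hence $b_j^2$ is independent of $j$, and we may write $b_j=\epsilon_jb$. The condition $\sum n_jb_j=0$ forces the two signs to carry the same number $M$ of properties. The definition of $\sigma$ now yields

$$\beta_0=\tfrac12(2M+3)\beta,\qquad \sigma_T=\tfrac83Mb^2,$$

and (20) becomes

$$\nu=-\big(12+\tfrac{16}3M\big)b^2. \tag{21}$$

Next take degree 2 of (4). The terms mixing $du$ and $dv$ cancel because $\sum n_jb_j=0$. The right side is

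$$s\,dv^2-4Mb^2\,du^2-\tfrac{32}3Mb^2\,u\,\delta,$$

where

$$s=4\beta_0^2-(4M+6)\beta^2=(2M+3)(2M+1)\beta^2.$$

Comparing with (16) by means of (12) gives

$$a^2+2c=2s-\tfrac83Mb^2,\qquad a^2+8c=-\tfrac{32}3Mb^2,\qquad \tfrac34a^2+3c=s-4Mb^2.$$

These three equations are compatible, and their solution is

$$a^2=\tfrac83s,\qquad c=-\tfrac13(s+4Mb^2).$$

By (14), $\nu=\frac13(8Mb^2-2s)$. Agreement with (21) requires $s=6(2M+3)b^2$. This completes (19). Both $a^2$ and $\beta^2$ are positive, so the metric is real.

It remains to show that degree 4 of (4) holds automatically. Call the right side of (4) $\Sigma$. Then

$${\rm div}\big(\Sigma-\tfrac12({\rm tr}\,\Sigma)\hat h\big)=\sum n_j\,\Delta B_j\,(dB_j-d\sigma)+3\,d\Delta\sigma.$$

This vanishes, because (3) gives $6\Delta\sigma=\sum n_j\kappa_je^{2\sigma-2B_j}$. By the Bianchi identity, $E={\rm Ric}_{\hat h}-\Sigma$ obeys the same conservation law.

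We have already shown that $E=Te$ for some constant tensor $e$. The conservation law therefore reads

$$\big(e-\tfrac12({\rm tr}\,e)\delta\big)(\nabla T,\cdot)=0.$$

The four components of $\nabla T$ are linearly independent, so $e=\frac12({\rm tr}\,e)\delta$. Taking the trace gives ${\rm tr}\,e=-2\,{\rm tr}\,e$, and hence $e=0$. Result 3 is proved.

## 6. Strong and electroweak relativity

Now gauge any compact subgroup of $\prod U(M_j)$ as in (6), with $C=e^{2B_0}$. The property volume element is

$$d{\rm vol}_h=e^{2\sigma-4B_0}\,d{\rm vol}_{\hat h}\prod_jd{\rm vol}_{\gamma_j}.$$

Each integral in (9) splits into a base factor and sphere factors.

On the base, an exponent $x=x_uu+x_vv+x_TT$ gives

$$\int e^x\,d{\rm vol}_{\hat h}=(x_u^2+x_v^2+x_T+\nu)\int T.$$

The exponent for ${\cal A}$ is

$$2\sigma-2B_0=-(2M+1)\beta v+\tfrac{16}3Mb^2T,$$

and by (19) and (21) it yields $6(2M-1)b^2\int T$. The exponent for the contribution of sphere $j$ to ${\cal B}$ is

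$$2\sigma-4B_0+2B_j=2\epsilon_jb\,u-2(2M+1)\beta v+\big(\tfrac{16}3M-8\big)b^2T,$$

which yields $8(6M+1)b^2\int T$.

The volume of sphere $j$ is (compare [16])

$$\int(1+Z_j/4r_j^2)^{2M_j}=\binom{2M_j}{M_j}(4r_j^2)^{-M_j}\int Z_j^{M_j}\ne0.$$

Hence ${\cal A}\ne0$.

For the Killing vectors, unitary invariance lets us replace $\delta(K_I,K_J)$ under the integral by $Z_j\,{\rm tr}_j(\tau_I\tau_J)/M_j$. Here ${\rm tr}_j$ runs over the properties of sphere $j$. The average of $\gamma_j(K_I,K_J)$ over that sphere is therefore

$$\frac{4r_j^2}{M_j}\binom{2M_j-2}{M_j-1}\binom{2M_j}{M_j}^{-1}{\rm tr}_j(\tau_I\tau_J)=\frac{\epsilon_j}{4b}\,\frac{2M_j+1}{2M_j-1}\,{\rm tr}_j(\tau_I\tau_J).$$

Choose the constant multiplying the action so that the Einstein term is $R/16\pi G_N$ with $G_N>0$, and write $b=1/\ell^2$. We obtain the main formula.

> **Result 4.** About the vacuum (19), the Lagrangian (8) is exactly
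>
> $$\frac{R}{16\pi G_N}-\frac14\Big(\frac1{g^2}\Big)_{IJ}F^I_{mn}F^{Jmn},$$
>
> with no cosmological term, where
>
> $$\Big(\frac1{g^2}\Big)_{IJ}=\frac{\ell^2}{48\pi G_N}\,\frac{6M+1}{2M-1}\sum_j\epsilon_j\,\frac{2M_j+1}{2M_j-1}\,{\rm tr}_j(\tau_I\tau_J). \tag{22}$$
>
> If the group acts faithfully on the spheres with $\epsilon_j=+1$ and trivially on the others, all gauge kinetic terms are positive.

Every compact Lie group has a faithful unitary representation, so every such group has a vacuum of this kind. Moreover, (7) shows that every Ricci-flat spacetime lifts to an exact solution of (10). Every solution of the linearized Einstein and Yang–Mills equations likewise lifts to a solution of the linearized form of (10). The graviton and gauge bosons are thus true massless modes of the full theory.

For the standard model I use the charge assignments of [4, 5]. The three colour properties have $Q=-1/3$. The leptonic pair $(\zeta^0,\zeta^4)$ has $Q=(0,-1)$, and it is a weak doublet except in its right-handed version.

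Let ${\rm Tr}$ denote the weighted sum of traces in (22), and let $\alpha_2=g^2/4\pi$ be the weak coupling. Then

$$\sin^2\theta_w=\frac{{\rm Tr}\,I_3^2}{{\rm Tr}\,Q^2},\qquad \frac{\alpha_s}{\alpha_2}=\frac{{\rm Tr}\,I_3^2}{{\rm Tr}\,(\lambda_3/2)^2}.$$

The simplest placements give the following values. Each bracket is one positive sphere.

| Positive spheres | $N$ | $\alpha_s/\alpha_2$ | $\sin^2\theta_w$ |
|---|---|---|---|
| $(\zeta_L^0,\zeta_L^4,\zeta_R^0,\zeta_R^4)$ | 10 | – | $1/4$ |
| $(\text{colour},\zeta^0,\zeta^4)$ | 12 | $1$ | $3/8$ |
| $(\text{colour},\zeta_L^0,\zeta_L^4,\zeta_R^4)$ | 14 | $1$ | $3/14$ |
| $(\text{colour}),\ (\zeta_L^0,\zeta_L^4,\zeta_R^0,\zeta_R^4)$ | 16 | $45/49$ | $135/638$ |

The first row recovers the $30^\circ$ of [4], now on a solution of the field equations and with no parity assumption. The second is the familiar $SU(5)$ trace ratio. In the third row the neutral property $\zeta_R^0$ may be counted among the sterile ones.

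The last two rows both satisfy (1). They also determine the ratio that (1) leaves open, giving $\alpha/\alpha_s=3/14$ and $147/638$ respectively.

## 7. Generalizations and conclusions

Stationarity of the super-Ricci action provides a principle of the kind sought in [4, 5]. It removes the cosmological term without tuning, excludes the conformally flat metrics of Result 2, and admits the explicit vacua (19). In these vacua the only continuous geometric parameter is $\ell$. Ratios of gauge couplings depend only on which properties exist and how they are distributed among the spheres.

That discrete choice remains an input. For example, put suitable numbers of colour octets, weak triplets and charged singlets on one positive sphere. Formula (22) then gives any positive rational ratios of the three squared couplings. The table lists tree-level values for the smallest choices, and I make no claim that they fit the measured couplings.

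The results have three further limits.

- Result 3 classifies the vacua within the family (18). Other vacua may exist.
- As in [3–5], and as is usual in Kaluza–Klein theory [17], the ansatz (6) is not a consistent nonlinear truncation. The terms quadratic in $F$ in (7) source other modes of the supermetric. Those modes include the modulus $\ell$, and their Berezin norm is indefinite. I have not studied their stability or quantization.
- Matter superfields and quantum corrections have been omitted. The vanishing of the cosmological constant is a statement about the classical geometric action.

A natural next step is to expand the matter superfields on (18), where their mixings and wave function renormalizations no longer depend on adjustable curvature coefficients.
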